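\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\osc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[The sharp threshold for non-linear Young equations in the plane]{The sharp threshold for non-linear Young equations in the plane and pathwise regularization by noise}
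\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider equations on the plane with a drift in $B^\zeta_{p,\infty}$, perturbed by a continuous field whose local time is $(\gamma_1,\gamma_2)$-H\"older with values in $B^\alpha_{q,\infty}$, where $1/p+1/q=1$. Bechtold, Harang and Rana proved well-posedness for $\alpha+\zeta>1+1/\min_i\gamma_i$. We show that $\alpha+\zeta\ge 1/\gamma_1+1/\gamma_2-1$ suffices, and that for every $\zeta<1$ this condition is also necessary. For smoother boundary data the threshold is lower, and we determine it exactly, endpoint included. The thresholds depend neither on $p$ nor on the dimension. As an application, we weaken the known condition for the wave equation with fractional Brownian data on the characteristics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rapidly oscillating perturbation can make an ill-posed differential equation well posed. For the equation $\dd x_t=b(x_t)\dd t+\dd w_t$ with Brownian $w$ this goes back to Zvonkin \cite{Zvo}, and Davie \cite{Dav07} showed that for bounded $b$ uniqueness holds for almost every individual path. Catellier and Gubinelli \cite{CG} isolated the deterministic part of the argument. The difference $x-w$ solves a non-linear Young equation driven by the averaged field $\int_0^t b(\cdot+w_s)\dd s$. This equation is well posed if the field is $\gamma$-H\"older in time, with $\gamma>\frac12$, and has spatial regularity above $1/\gamma$; see also \cite{Gal}. The averaged field is a convolution of $b$ with a local time, so one can separate the assumptions on $b$ from those on $w$, as in \cite{HP}.

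This article concerns the two-parameter equation
\begin{equation}\label{eq:main}
x_t=\xi_t+\int_0^t b(x_s)\dd s+w_t,\qquad t=(t_1,t_2)\in[0,T]^2,
\end{equation}
in $\RR^d$, where the integral is over $[0,t_1]\times[0,t_2]$. It is the integral form of a Goursat problem, and a rotation turns it into a wave equation. For Gaussian sheets and drifts that are functions, it has been studied by probabilistic methods; see \cite{BDM,BMP,BOS} and the references there.

The pathwise theory of \eqref{eq:main} is due to Bechtold, Harang and Rana \cite{BHR} and rests on the sewing lemma of \cite{Har}. Let $L^{-w}$ be the local time of $-w$ and fix $\gamma\in(\frac12,1)^2$. Following \cite{BHR}, we call $x=w+\theta$ a \emph{solution} if $\theta\in C^\gamma$ and
\begin{equation}\label{eq:theta}
\theta_t=\xi_t+\int_0^t(b*L^{-w})(\dd s,\theta_s),\qquad t\in[0,T]^2,
\end{equation}
where the non-linear Young integral is the limit of Riemann sums \eqref{eq:riemann}. Theorem 1 of \cite{BHR} gives a unique solution for $b\in B^\zeta_{p,p}$, $L^{-w}\in C^\gamma_tB^\alpha_{q,q}$ and $\xi\in C^\gamma$, provided that
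\begin{equation}\label{eq:old}
\alpha+\zeta>1+\frac1{\gamma_1\wedge\gamma_2}.
\end{equation}
This is one derivative more than in the one-parameter theory. Bechtold, Harang and Kern \cite{BHK} later obtained local time estimates for further Gaussian fields and combined them with the same criterion. We know of no improvement of \eqref{eq:old} itself. Our first result replaces it with the optimal condition.

\begin{thm}\label{thm:A}
Let $d\ge1$, $T>0$, $\gamma\in(\frac12,1)^2$, $\alpha,\zeta\in\RR$, and let $p,q\in[1,\infty]$ be conjugate exponents.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{eq:new}
\alpha+\zeta\ge\frac1{\gamma_1}+\frac1{\gamma_2}-1 .
\end{equation}
Then \eqref{eq:main} has exactly one solution for every $b\in B^\zeta_{p,\infty}$, every continuous $w$ with $L^{-w}\in C^\gamma_tB^\alpha_{q,\infty}$, and every $\xi\in C^\gamma$.
\item[(ii)] Suppose that \eqref{eq:new} fails and that $\zeta<1$. Then there are a compactly supported $b\in B^\zeta_{p,1}$, a continuous $w$ with $L^{-w}\in C^\gamma_tB^\alpha_{q,1}$, and data $\xi_t=\xi^1_{t_1}+\xi^2_{t_2}$ in $C^\gamma$, for which \eqref{eq:main} has a continuum of solutions.
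\end{enumerate}
\end{thm}

\begin{rem}
Part (i) lowers \eqref{eq:old} by $2-1/(\gamma_1\vee\gamma_2)$ and includes the endpoint. As $\gamma_2\to1$, the threshold tends to the one-parameter value $1/\gamma_1$. Part (ii) shows that the one-parameter condition $\alpha+\zeta>1/(\gamma_1\wedge\gamma_2)$ is never sufficient in the plane.
\end{rem}

The data in the counterexample are rough, whereas in the application to the wave equation $\xi=0$. So we also determine how the threshold depends on the regularity of $\xi$. For $g\in[\frac12,1)$ and $z\ge0$, let $k(g,z)$ be the unique positive root $k$ of
\begin{equation}\label{eq:k}
\frac1k+\frac{z}{1+z+k}=\frac1{1-g}.
\end{equation}
It is continuous, decreasing in $g$, and increasing in $z$ from $k(g,0)=1-g$ to $k(g,\infty)=(1-g)/g$. For $\beta\in[\gamma_1,1]\times[\gamma_2,1]$ and $\zeta^-=\max(-\zeta,0)$, set
\begin{equation}\label{eq:sigmastar}
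k_i^*=\max\Big\{\frac{1-\gamma_i}{\beta_i},\,k(\gamma_i,\zeta^-)\Big\},\qquad \sigma^*=1+k_1^*+k_2^* .
\end{equation}

\begin{thm}\label{thm:B}
Both parts of Theorem \ref{thm:A} hold with $\xi\in C^\beta$ in place of $\xi\in C^\gamma$ and with
\begin{equation}\label{eq:newB}
\alpha+\zeta\ge\sigma^*
\end{equation}
in place of \eqref{eq:new}. Uniqueness still holds among all $\theta\in C^\gamma$. If $\beta=(1,1)$, the counterexample has $\xi=0$.
\end{thm}

Theorem \ref{thm:A} is the case $\beta=\gamma$. For $\xi=0$ and $0\le\zeta<1$, the exact condition reads $\alpha+\zeta\ge3-\gamma_1-\gamma_2$. As $\gamma\to(\frac12,\frac12)$, this requires two derivatives where \eqref{eq:old} requires three. The case $\xi=0$ also gives the following application, which is stated precisely in Theorem \ref{thm:wave}.

\begin{thm}\label{thm:C}
Consider $(\partial_x^2-\partial_y^2)u=h(u)$, with fractional Brownian motions of Hurst parameters $H_1,H_2$ as data on two characteristics. Let $p\in[1,2]$ and $\alpha_0=\frac1{2H_1}+\frac1{2H_2}-\frac1p$. Almost surely, the problem is well posed simultaneously for all $h\in B^\zeta_{p,\infty}(\RR)$ with
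\begin{equation}\label{eq:wavecond}
\zeta>3-\alpha_0-\min\Big\{1,\frac4{\alpha_0+2}\Big\}.
\end{equation}
\end{thm}

For $p=1$, the condition in \cite{BHR} is $\zeta>3-\alpha_0$. If $H_1=H_2=H$ and $h$ is a finite measure, the admissible range grows from $H<\frac14$ to $H<\frac13$.

\begin{rem}
The proofs use several known ideas. We estimate the integral one frequency at a time, by a version of the two-parameter Young inequality \cite{Tow,QT,Har}. The resulting loss of $(1-\gamma_i)/\nu_i$ derivatives along a path of regularity $\nu_i$ has a one-parameter counterpart in \cite[Theorem 1.6]{CG}. We measure paths by a two-parameter form of the modulus of variation of \cite{Cha}; variation norms were used for one-parameter regularization problems in \cite{ART,RT}. The endpoint is reached by an Osgood-type truncation. The counterexample uses resonant oscillations, in the spirit of Davie's examples for Young equations \cite{Dav08}, and the relaxation technique of control theory. For sharpness results of a different kind, concerning SDEs with a fixed Gaussian noise, see \cite{GG,HR}.
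\end{rem}

Section \ref{sec:notation} fixes the notation. Section \ref{sec:young} treats abstract non-linear Young equations in the plane. Section \ref{sec:reg} proves the two parts of Theorem \ref{thm:B}, and Section \ref{sec:wave} contains the application to the wave equation. Section \ref{sec:open} lists what remains open.

\section{Notation}\label{sec:notation}

By rescaling we take $T=1$. Throughout,
\[
\gamma\in(\tfrac12,1)^2,\qquad \kappa_i=\frac{1-\gamma_i}{\gamma_i}\in(0,1),\qquad \kappa=\kappa_1+\kappa_2,
\]
so that the right side of \eqref{eq:new} is $1+\kappa$. Inequalities between pairs are componentwise, $\one=(1,1)$, and $\ell^\nu=\ell_1^{\nu_1}\ell_2^{\nu_2}$.

For a rectangle $R=I_1\times I_2=[u_1,v_1]\times[u_2,v_2]\subset[0,1]^2$ we write
\[
R^-=(u_1,u_2),\qquad |R|^\nu=|I_1|^{\nu_1}|I_2|^{\nu_2},\qquad \square_Rf=f_{v_1,v_2}-f_{v_1,u_2}-f_{u_1,v_2}+f_{u_1,u_2}.
\]
A \emph{partition} of $R$ is a product $\cP=\cP_1\times\cP_2$ of partitions of its sides. It has \emph{size} $\ell$ if $\cP_i$ has at most $\ell_i$ intervals. A \emph{grid} is a partition of $[0,1]^2$. For two cells of a grid, $R'\le R$ means $R'^-\le R^-$.

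For $\nu\in(0,1]^2$, let $[f]_\nu$ be the least $K$ such that $|\square_Rf|\le K|R|^\nu$ for all $R$ and $f$ is $\nu_i$-H\"older in $t_i$ with constant $K$, for $i=1,2$. The space $C^\nu$ carries the norm $\|f\|_\nu=\|f\|_\infty+[f]_\nu$. It is a Banach algebra, and $C^2_b$ functions act on it by composition. For a field $A$ with values in a Banach space $E$ and vanishing on the axes, $A\in C^\gamma_tE$ means that $[A]=\sup_R\|\square_RA\|_E/|R|^\gamma$ is finite. When the limit exists, we set
\begin{equation}\label{eq:riemann}
\int_RA(\dd t,y_t)=\lim_{|\cP|\to0}\sum_{Q\in\cP}\square_QA(y_{Q^-}).
\end{equation}
The local time of $w$ is defined by $\square_RL^w=\int_R\delta_{w_t}\dd t$. Thus $\square_R(b*L^{-w})(y)=\int_Rb(y+w_t)\dd t$ for bounded continuous $b$.

We number the Littlewood--Paley blocks $\Delta_j$ by $j\ge0$ and write $\cC^\sigma=B^\sigma_{\infty,\infty}$. We use the standard estimates \cite{BCD}
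\begin{equation}\label{eq:besov}
\|f*g\|_{\cC^{\alpha+\zeta}}\lesssim\|f\|_{B^\zeta_{p,\infty}}\|g\|_{B^\alpha_{q,\infty}},\qquad
\|\nabla^m\Delta_jf\|_\infty\lesssim2^{j(m-\sigma)}\|f\|_{\cC^\sigma}.
\end{equation}
Distributions in $\cC^\sigma$ supported in a fixed ball embed into $B^{\sigma'}_{p,1}$ for all $p$ and all $\sigma'<\sigma$. For $M\ge1$ and an integer $J>|\sigma|$,
\begin{equation}\label{eq:modul}
\|e^{\ii My_1}H\|_{\cC^\sigma}\lesssim M^\sigma\|H\|_{C^J_b},
\end{equation}
because the blocks with $2^j$ not comparable to $M$ are $O((2^j\vee M)^{-J}\|H\|_{C^J_b})$.

The only probabilistic input is \cite[Theorem 1.4]{CG}. If $B$ is a fractional Brownian motion in $\RR^d$ with Hurst parameter $H$ and $\varrho<\frac1{2H}$, then there is $g>\frac12$ such that almost surely
\begin{equation}\label{eq:CG}
\Big|\int_Ie^{\ii\eta\cdot B_u}\dd u\Big|\le C(1+|\eta|)^{-\varrho}|I|^g\qquad\text{for all }\eta\in\RR^d\text{ and intervals }I\subset[0,1].
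\end{equation}
By interpolation with the trivial bound $|I|$, \eqref{eq:CG} also holds for any given $g\in(\frac12,1)$ and $\varrho<(1-g)/H$.

\section{2D non-linear Young integrals and equations}\label{sec:young}

\subsection{A sewing estimate at one frequency}

Let $y$ be a function on $R=I_1\times I_2$. For $I\subset I_1$ and a rectangle $Q\subset R$, set
\[
\omega_1(I)=\sup_{u,v\in I,\ r\in I_2}|y_{u,r}-y_{v,r}|,\qquad\omega_{12}(Q)=\sup_{Q'\subset Q}|\square_{Q'}y|,
\]
and define $\omega_2$ symmetrically.

\begin{defn}
For $\nu\in(0,1]^2$, let $|y|_{\nu;R}$ be the least $K$ such that every partition $\cP$ of $R$, of any size $\ell$, satisfies
\[
\sum_{I\in\cP_i}\omega_i(I)\le K\ell_i^{1-\nu_i}\quad(i=1,2),\qquad\sum_{Q\in\cP}\omega_{12}(Q)\le K\ell^{\one-\nu}.
\]
\end{defn}

This seminorm is increasing in $R$ and in $\nu$. By concavity,
\begin{equation}\label{eq:holvar}
|y|_{\nu;R}\le[y]_\nu\max_i|I_i|^{\nu_i}.
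\end{equation}

\begin{lem}\label{lem:glue}
Let $f$ vanish on the axes. Suppose that $\sum_{Q\in\cP}\omega_{12}(Q)\le K_R\,\ell^{\one-\nu}$ for each cell $R$ of a grid and each partition $\cP$ of $R$ of size $\ell$. Then $\sup_R|f|\le\sum_{R'\le R}K_{R'}$. Moreover, $|f|_{\nu;R}$ is at most the larger of the two sums of $K_{R'}$ over the cells $R'\le R$ in the row of $R$ and in the column of $R$.

If $|\square_Qf|\le c|Q|^\gamma$ for all $Q\subset R$, one may take $\nu=\gamma$ and $K_R=c|R|^\gamma$.
\end{lem}

\begin{proof}
We have $f_t=\square_{[0,t]}f$ and $f_{v,r}-f_{u,r}=\square_{[u,v]\times[0,r]}f$. Cut these rectangles along the grid. The last assertion follows from concavity.
\end{proof}

\begin{lem}\label{lem:sew}
Let $\gamma\le\nu\le\one$, $k_i=(1-\gamma_i)/\nu_i$ and $N\ge1$. Let $D$ be a convex subset of a Euclidean space, and let $B$ satisfy $\|\square_QB\|_{C^2_b(D)}\le a|Q|^\gamma$ for all $Q\subset R$. Let $Y=(Ny,u):R\to D$ be continuous, with $|y|_{\nu;R}\le1$ and $|u|_{\gamma;R}\le1$. The component $u$ may be absent.
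\begin{enumerate}
\item[(i)] The integral $\int_RB(\dd t,Y_t)$ exists, and all its Riemann sums are bounded by $Ca|R|^\gamma N^{k_1+k_2}$. It is continuous under pointwise convergence of $Y$ within this class.
\item[(ii)] For every partition $\cP$ of $R$ of size $\ell$,
\[
\sum_{Q\in\cP}\sup_{Q'\subset Q}\Big|\int_{Q'}B(\dd t,Y_t)\Big|\le Ca|R|^\gamma\prod_{i=1}^2\big(\ell_i^{1-\gamma_i}\vee N^{k_i}\big).
\]
\end{enumerate}
The constant $C$ depends only on $\gamma$ and the dimensions.
\end{lem}

\begin{proof}
Let $\cP$ have size $\ell$ and put $n_i=\ell_i\vee\lceil N^{1/\nu_i}\rceil$. Let $\cP^0$ be the common refinement of $\cP$ and the uniform partition of size $n$. For $m\in\mathbb N_0^2$, obtain $\cP^m$ from $\cP^0$ by bisecting all intervals $m_i$ times in direction $i$. Its cells satisfy $|S|^\gamma\le|R|^\gamma n^{-\gamma}2^{-m\cdot\gamma}$. Since $N\le n_i^{\nu_i}$ and $\nu\ge\gamma$, the oscillations of $Y$ satisfy
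\begin{equation}\label{eq:oscY}
\sum_{I\in\cP^m_i}\omega_i(I)\lesssim n_i2^{m_i(1-\gamma_i)},\qquad\sum_{S\in\cP^m}\omega_{12}(S)\lesssim n_1n_22^{m\cdot(\one-\gamma)} .
\end{equation}
For $Q\in\cP^0$, let $S_m(Q)$ be the Riemann sum over the cells of $\cP^m$ contained in $Q$. Set
\[
D_m=S_m-S_{m-(1,0)}-S_{m-(0,1)}+S_{m-(1,1)},
\]
omitting terms with a negative index.

Suppose $m\ge\one$. By additivity of $\square$, the quantity $D_m(Q)$ is a sum over the cells $S\subset Q$ of $\cP^m$. The term for $S$ is a rectangular increment of $t\mapsto\square_SB(Y_t)$ inside the parent cell $\hat S=\hat S_1\times\hat S_2\in\cP^{m-\one}$. By Taylor's formula it is at most
\[
Ca|S|^\gamma\big(\omega_{12}(\hat S)+\omega_1(\hat S_1)\,\omega_2(\hat S_2)\big).
\]
If only $m_i$ is positive, the term is a first difference, bounded by $Ca|S|^\gamma\omega_i(\hat S_i)$ with $\hat S_i$ the parent interval. If $m=0$, it is bounded by $a|S|^\gamma$. In all cases \eqref{eq:oscY} gives
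\begin{equation}\label{eq:Dm}
\sum_{Q\in\cP^0}|D_m(Q)|\lesssim a|R|^\gamma n^{\one-\gamma}\,2^{-m\cdot(2\gamma-\one)},
\end{equation}
which is summable in $m$. Continuity of $Y$ has not been used so far.

For (i), take $\ell=\one$ and put $\mathcal I(Y)=\sum_m\sum_QD_m(Q)$. This is the limit of the Riemann sums along $\cP^{(j,j)}$, and $|\mathcal I(Y)|\lesssim a|R|^\gamma N^{k_1+k_2}$. Each $D_m$ depends continuously on finitely many values of $Y$. Hence $\mathcal I$ is continuous under pointwise convergence, by dominated convergence.

Given any partition $\cP'$ of $R$, let $\pi$ send a point to the lower left corner of its half-open cell. Since $\pi$ is a product of monotone maps, composition with $\pi$ does not increase the seminorms. Moreover $\mathcal I(Y\circ\pi)$ is the Riemann sum of $Y$ over $\cP'$, and $Y\circ\pi\to Y$ as $|\cP'|\to0$. This proves (i).

For (ii), it suffices to treat $\cP^0$, since refining increases the left side. If $Q'\subset Q\in\cP^0$, then $\int_{Q'}B(\dd t,Y_t)=\int_QB'(\dd t,Y_t)$, where $\square_SB'=\square_{S\cap Q'}B$. The field $B'$ satisfies the same bound as $B$. So the termwise estimates leading to \eqref{eq:Dm} hold uniformly in $Q'$, and we sum them over $m$.
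\end{proof}

Taking $B(t,u)=V_tu$ on the unit ball and $N=1$, we recover the linear Young inequality
\begin{equation}\label{eq:linear}
\Big|\int_Ru_t\dd V_t\Big|\lesssim[V]\,\|u\|_\gamma\,|R|^\gamma .
\end{equation}

\subsection{The 2D non-linear Young integral}

We write $A^j=\Delta_jA$.

\begin{prop}\label{prop:int}
Let $A\in C^\gamma_t\cC^\sigma$ with $\sigma>\kappa$, and let $y\in C^\gamma$. Then $\int_RA(\dd t,y_t)$ exists and equals $\sum_j\int_RA^j(\dd t,y_t)$, where
\begin{equation}\label{eq:int}
\Big|\int_RA^j(\dd t,y_t)\Big|\lesssim2^{-j(\sigma-\kappa)}[A]\,\big(1\vee|y|_{\gamma;R}\big)^\kappa|R|^\gamma .
\end{equation}
On bounded subsets of $C^\gamma$, the map $y\mapsto\int_0^\cdot A(\dd t,y_t)$ is continuous for the uniform norm.
\end{prop}

\begin{proof}
Let $K=1\vee|y|_{\gamma;R}$. Apply Lemma \ref{lem:sew}(i) to $y/K$ and $B(t,Y)=A^j(t,2^{-j}Y)$, with $\nu=\gamma$ and $N=2^jK$. By \eqref{eq:besov} we may take $a=C2^{-j\sigma}[A]$. This gives \eqref{eq:int}, also for all Riemann sums. Dominated convergence in $j$ yields the existence of the integral and its continuity in $y$ for each $R$. The indefinite integrals are equicontinuous by \eqref{eq:int}, so their convergence is uniform.
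\end{proof}

If $\square_RA(y)=\int_RF(t,y)\dd t$, where $F$ is continuous in $y$ and $\sup_y|F(\cdot,y)|$ is integrable, then \eqref{eq:riemann} equals $\int_RF(t,y_t)\dd t$ by dominated convergence.

\subsection{Existence and uniqueness}

Consider the equation
\begin{equation}\label{eq:nly}
\theta_t=\xi_t+\int_0^tA(\dd s,\theta_s).
\end{equation}

\begin{prop}\label{prop:exist}
If $A\in C^\gamma_t\cC^\sigma$ with $\sigma>\kappa$ and $\xi\in C^\gamma$, then \eqref{eq:nly} has a solution in $C^\gamma$ whose norm is bounded in terms of $[A]$ and $\|\xi\|_\gamma$.
\end{prop}

\begin{proof}
Take the uniform grid of size $(n,n)$. Let $y\in C^\gamma$ satisfy $|y|_{\gamma;R}\le1$ on each cell, and put $f=\int_0^\cdot A(\dd t,y_t)$. By \eqref{eq:int}, $|\square_Qf|\le C[A]|Q|^\gamma$ for every $Q$ contained in a cell. Hence $\|f\|_\gamma\le2Cn^2[A]$. By \eqref{eq:holvar} and Lemma \ref{lem:glue},
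\[
|\xi+f|_{\gamma;R}\le[\xi]_\gamma n^{-1/2}+C[A]\,n^{1-\gamma_1-\gamma_2}.
\]
Fix $n$ so that the right side is at most $1$. The map $y\mapsto\xi+f$ then preserves the set of all $y$ with $\|y\|_\gamma\le\|\xi\|_\gamma+2Cn^2[A]$ and $|y|_{\gamma;R}\le1$ on each cell. This set is nonempty, convex and compact for the uniform norm, so Schauder's theorem applies.
\end{proof}

\begin{defn}
Let $\gamma\le\nu\le\one$. A function $\theta\in C^\gamma$ is \emph{$\nu$-regular} if there is a constant $C$ with the following property. For all large $n$ there are a grid of size $(Cn,Cn)$ and an exponent $\gamma\le\nu^n\le\one$, with $\nu^n_i\ge\nu_i-C/n$, such that $|\theta|_{\nu^n;R}\le1$ on each cell.
\end{defn}

\begin{prop}\label{prop:uniq}
Let $A\in C^\gamma_t\cC^\sigma$ with $\sigma>\kappa$ and $\sigma\ge1+\sum_i(1-\gamma_i)/\nu_i$. Then \eqref{eq:nly} has at most one $\nu$-regular solution.
\end{prop}

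\begin{proof}
Let $\theta,\tilde\theta$ be two such solutions and put $v=\theta-\tilde\theta$. For large $n$, take the common refinement of their grids and of the uniform grid of size $(n,n)$. Let $\nu^n$ be the componentwise minimum of their exponents. Then $k^n:=\sum_i(1-\gamma_i)/\nu_i^n\le\sigma-1+C/n$. For a cell $R$, set $X_R=\sup_R|v|+|v|_{\gamma;R}$.

Let $Q\subset R$. If $X_R>0$, apply Lemma \ref{lem:sew}(i) on $Q$ with $N=2^{j+1}$, $y=\frac12(\theta,\tilde\theta)$, $u=v/X_R$ and
\[
B\big(t,(x,\tilde x,u)\big)=\int_0^1\nabla A^j\big(t,2^{-j}(\tau x+(1-\tau)\tilde x)\big)u\dd\tau,\qquad|u|\le1 .
\]
Here $a=C2^{j(1-\sigma)}$ and $X_R\,B(t',Y_t)=A^j(t',\theta_t)-A^j(t',\tilde\theta_t)$. Therefore, for $j\le n$,
\[
\Big|\int_QA^j(\dd t,\theta_t)-\int_QA^j(\dd t,\tilde\theta_t)\Big|\lesssim2^{j(1-\sigma+k^n)}X_R|Q|^\gamma\lesssim X_R|Q|^\gamma .
\]
The bound is trivial if $X_R=0$. For $j>n$ we use \eqref{eq:int}. With $\varepsilon=\sigma-\kappa$, we obtain
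\[
|\square_Qv|\lesssim(nX_R+2^{-\varepsilon n})|Q|^\gamma .
\]
Since $|R|^\gamma\le n^{-\gamma_1-\gamma_2}$, Lemma \ref{lem:glue} gives
\[
X_R\le Cn^22^{-\varepsilon n}+\delta_n\sum_{R'\le R}X_{R'},\qquad\delta_n=Cn^{1-\gamma_1-\gamma_2}\to0 .
\]
Let $h(R)\le Cn$ be the sum of the row and column indices of $R$. Put $\mu=\sqrt{8\delta_n}$, which is at most $1$ for large $n$. Then
\[
\delta_n\sum_{R'\le R}e^{\mu h(R')}\le\delta_n(1-e^{-\mu})^{-2}e^{\mu h(R)}\le\tfrac12e^{\mu h(R)} .
\]
It follows that $\max_RX_Re^{-\mu h(R)}\le2Cn^22^{-\varepsilon n}$. Thus $\|v\|_\infty\lesssim n^22^{-\varepsilon n}e^{C\mu n}$, which tends to $0$ because $\mu\to0$.
\end{proof}

\begin{thm}\label{thm:abstract}
If $\sigma\ge\frac1{\gamma_1}+\frac1{\gamma_2}-1$, then \eqref{eq:nly} has a unique solution in $C^\gamma$ for all $A\in C^\gamma_t\cC^\sigma$ and $\xi\in C^\gamma$. For every smaller $\sigma$, uniqueness fails for some $A\in C^\gamma_t\cC^\sigma$ with $\xi=0$.
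\end{thm}

\begin{proof}
Every $\theta\in C^\gamma$ is $\gamma$-regular by \eqref{eq:holvar}. So the first assertion follows from Propositions \ref{prop:exist} and \ref{prop:uniq}. The second follows from the counterexample of Section \ref{sec:counter} with $\beta=\one$, $\alpha=\sigma-\zeta$ and $\zeta$ very negative, because $\sigma^*\to1+\kappa$ as $\zeta\to-\infty$.
\end{proof}

\section{Regularization of equations on the plane}\label{sec:reg}

In this section $z=\zeta^-$ and $\nu_i^*=(1-\gamma_i)/k_i^*\in[\gamma_i,\beta_i]$. Since $g+1/g<\frac52$ for $g\in(\frac12,1)$,
\begin{equation}\label{eq:abovekappa}
\sigma^*\ge3-\gamma_1-\gamma_2>\kappa .
\end{equation}

\subsection{Well-posedness}\label{sec:positive}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
Lowering $\alpha$, we may assume that $\sigma:=\alpha+\zeta=\sigma^*$. By \eqref{eq:besov}, $A=b*L^{-w}$ belongs to $C^\gamma_t\cC^\sigma$. So a solution exists by \eqref{eq:abovekappa} and Proposition \ref{prop:exist}. By Proposition \ref{prop:uniq}, it remains to show that every solution $\theta\in C^\gamma$ is $\nu^*$-regular.

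Put $x=w+\theta$ and $b_j=\Delta_jb$. Then $\theta-\xi=\sum_j\theta^j$, where
\[
\square_Q\theta^j=\int_QA^j(\dd t,\theta_t)=\int_Qb_j(x_t)\dd t .
\]

\emph{Step 1: the measures $\mu_j(\dd t)=|b_j(x_t)|\dd t$ have mass at most $C2^{jz}$.}
Let $\phi_j(y)=2^{jd}(1+|2^jy|^2)^{-d}$ and $g_j=\phi_j*|b_j|$. The function $b_j$ is reproduced by convolution with a Schwartz function at scale $2^{-j}$, so $|b_j|\lesssim g_j$. Also $|\nabla^m\phi_j|\lesssim2^{jm}\phi_j$, so $\|\nabla^mg_j\|_{L^p}\lesssim2^{j(m-\zeta)}$ for every $m$. As $\zeta+z\ge0$, it follows that $g_j$ has norm $O(2^{jz})$ in $B^{\zeta+z}_{p,\infty}$. Hence $g_j*L^{-w}$ has norm $O(2^{jz})$ in $C^\gamma_t\cC^{\sigma}$. Proposition \ref{prop:int} now gives $\int_{[0,1]^2}g_j(x_t)\dd t\lesssim2^{jz}$.

\emph{Step 2: the grid.}
Let $z_n=z+1/n$. The measure $\mu=\sum_j2^{-jz_n}\mu_j$ is absolutely continuous and has mass $O(n)$. So there is a grid of size $(Cn,Cn)$ whose rows and columns all have width at most $1/n$ and $\mu$-mass at most $\frac14$. For large $n$, \eqref{eq:holvar} gives $|\theta|_{\gamma;R}\le1$ on each cell.

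\emph{Step 3: improving the exponent.}
Suppose that $|\theta|_{\nu;R}\le1$ on each cell, where $\gamma\le\nu\le\beta$. Put $k_i=(1-\gamma_i)/\nu_i\le\kappa_i$ and $i'=3-i$, and define
\[
\nu_i'=1-\frac{z_n(1-\gamma_i)}{\sigma+z_n-k_{i'}}\in[\gamma_i,1].
\]
We claim that $|\theta|_{\nu'\wedge\beta;R}\le1$ on each cell, once $n$ exceeds a bound that does not depend on $\nu$.

Take a partition $\cP$ of a cell $R$, of size $\ell$. Define $M_i\ge1$ by $M_i^{\sigma+z_n-k_{i'}}=\ell_i^{1-\gamma_i}$, and let $M=M_1M_2$. Then $M^{z_n}=\ell^{\one-\nu'}$. The frequencies $2^j\le M$ contribute to $\sum_{Q\in\cP}\omega_{12}(Q)$, computed for $\theta-\xi$, at most
\[
\sum_{2^j\le M}\mu_j(R)\le M^{z_n}\mu(R).
\]
Let $e=\sigma-k_1-k_2\ge\sigma-\kappa>0$. For $2^j>M$ we have
\[
\ell_i^{1-\gamma_i}\vee2^{jk_i}=M_i^{e+z_n+k_i}\vee2^{jk_i}\le M_i^{e+z_n}2^{jk_i}.
\]
By Lemma \ref{lem:sew}(ii), these frequencies contribute at most
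\[
C|R|^\gamma M^{e+z_n}\sum_{2^j>M}2^{-je}\le C'|R|^\gamma M^{z_n},
\]
with $C'$ independent of $\nu$ and $n$. Lemma \ref{lem:glue} therefore applies with exponent $\nu'$ and $K_R=\mu(R)+C'n^{-\gamma_1-\gamma_2}$. We get
\[
|\theta|_{\nu'\wedge\beta;R}\le[\xi]_\beta n^{-1/2}+\tfrac14+Cn^{1-\gamma_1-\gamma_2}\le1
\]
for large $n$, which is the claim.

\emph{Step 4: iteration.}
In terms of $k=(k_1,k_2)$, Step 3 replaces $k$ by $\Phi_{z_n}(k)$, where
\[
\Phi_z(k)_i=\max\Big\{\frac{1-\gamma_i}{\beta_i},\,\Psi_i(z,k_{i'})\Big\},\qquad
\frac1{\Psi_i(z,k_{i'})}=\frac1{1-\gamma_i}-\frac{z}{\sigma+z-k_{i'}} .
\]
These maps preserve the box $\prod_i[(1-\gamma_i)/\beta_i,\kappa_i]$. On the box, $\Psi_i\le\kappa_i<c:=\sigma-k_{i'}$, and therefore
\[
\partial_{k_{i'}}\Psi_i=\frac{\Psi_i^2z}{(z+c)^2}\le\frac{\kappa_i^2}{4c}\le\frac14,\qquad
\partial_z\Psi_i=\frac{\Psi_i^2c}{(z+c)^2}\le1 .
\]
Since $\sigma-k_{i'}^*=1+k_i^*$, equation \eqref{eq:k} shows that $\Psi_i(z,k^*_{i'})\le k_i^*$, with equality if $k_i^*=k(\gamma_i,z)$. Hence $\Phi_z(k^*)=k^*$. The iterates of the contraction $\Phi_{z_n}$, started at $(\kappa_1,\kappa_2)$, thus converge to a point within $\frac4{3n}$ of $k^*$ in the maximum norm. The condition $|\theta|_{\nu;R}\le1$ is closed in $\nu$, so $\theta$ is $\nu^*$-regular.
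\end{proof}

\begin{cor}\label{cor:stab}
In the setting of Theorem \ref{thm:B}(i), let $(b^n)$ be bounded in $B^\zeta_{p,\infty}$ and converge to $b$ in $B^{\zeta'}_{p,\infty}$ for all $\zeta'<\zeta$. Then the corresponding solutions converge uniformly.
\end{cor}

\begin{proof}
By Proposition \ref{prop:exist}, the functions $\theta^n$ are bounded in $C^\gamma$. Choose $\zeta'<\zeta$ with $\alpha+\zeta'>\kappa$. By Proposition \ref{prop:int}, every uniform limit point of $(\theta^n)$ solves \eqref{eq:theta}, and that solution is unique.
\end{proof}

\subsection{Non-uniqueness below the threshold}\label{sec:counter}

We now prove Theorem \ref{thm:B}(ii). The threshold $\sigma^*$ is continuous in $\zeta$. After increasing $\zeta$ slightly and then increasing $\alpha$, we may assume that
\[
\zeta<1,\qquad\alpha>0,\qquad\kappa<\sigma:=\alpha+\zeta<\sigma^* .
\]
By the embedding recalled in Section \ref{sec:notation}, it then suffices to find an example in which $b$ is compactly supported, $b\in\cC^{\zeta'}$ for all $\zeta'<\zeta$, and $L^w\in C^\gamma_t\cC^\alpha$.

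The solutions will branch from a reference field $\bar\theta$ along the antidiagonal of the square. We first prescribe a probability density $\rho_t$ in place of the point $w_t+\bar\theta_t$. One Fourier mode of $\rho_t$ resonates with $b$ and makes $\bar\theta$ unstable. The oscillations of $\bar\theta$ average this mode out in the local time of $w$. These oscillations come from the data or are driven by further modes of $\rho_t$, which must in turn be averaged out by slower oscillations. At the end we realize $\rho_t$ by a continuous field.

\subsubsection*{Exponents}
Call a direction $i$ \emph{active} if $k_i^*=k(\gamma_i,z)$, and \emph{passive} otherwise. In a passive direction, $\nu_i^*=\beta_i<1$. In an active one, $\nu^*_i<1$ if $\zeta<0$, and $\nu_i^*=1$ if $\zeta\ge0$. For a small $\epsilon>0$, put
\[
f_i(a)=\frac a{\nu_i^*}-\epsilon,\qquad
\tau_i=\begin{cases}k_i^*/(1+z+k_i^*)&\text{if }\zeta<0,\\ \epsilon/2&\text{if }\zeta\ge0.\end{cases}
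\]
Recall that $i'=3-i$. Let $\cW$ be the smallest set of pairs such that
\begin{itemize}
\item $(i,1)\in\cW$ for each active $i$;
\item if $(i,a)\in\cW$, $i'$ is active and $f_{i'}(\tau_ia)>0$, then $(i',\tau_ia)\in\cW$.
\end{itemize}
This set is finite because $\tau_i<\frac12$. If $\zeta\ge0$, only $a=1$ occurs. We order $\cW$ linearly so that $a$ is nondecreasing.

We fix $\epsilon$ so small that, for all $(i,a)\in\cW$ and $m=\tau_ia$,
\begin{align}
f_i(a)-a+\zeta m&<0,\label{eq:I1}\\
\gamma_if_i(a)-a+m&<0,\label{eq:I2}\\
\gamma_if_i(a)-a+\sigma m-(1-\gamma_{i'})f_{i'}(m)^+&<0,\label{eq:I3}
\end{align}
and so that
\begin{equation}\label{eq:I4}
\sigma-1-(1-\gamma_1)f_1(1)-(1-\gamma_2)f_2(1)<0 .
\end{equation}
This is possible. The left side of \eqref{eq:I4} is $\sigma-\sigma^*+O(\epsilon)$. If $\zeta\ge0$, the left side of \eqref{eq:I1} is $-\epsilon+\zeta\epsilon/2$, and those of \eqref{eq:I2} and \eqref{eq:I3} are $\gamma_i-1+O(\epsilon)$. If $\zeta<0$, then \eqref{eq:k} gives $1/\nu_i^*-1=z\tau_i$, whence
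\[
f_i(a)-a=zm-\epsilon,\qquad\gamma_if_i(a)-a=-(1+k_i^*)m-\gamma_i\epsilon .
\]
These identities give \eqref{eq:I1} and \eqref{eq:I2}. They also bound the left side of \eqref{eq:I3} by $(\sigma-\sigma^*)m-(\gamma_1+\gamma_2-1)\epsilon<0$.

\subsubsection*{The reference field}
Fix an integer $J>\alpha+|\zeta|$ and an odd integer $D\ge(J+d)/(1-\gamma_1)$. From now on,
\[
s=t_1+t_2-1,\qquad r=s^{1/D},\qquad Y_n=\Big(\frac1{n+1},\frac1n\Big),\qquad\lambda=\lambda_n=e^n\qquad(n\ge n_0),
\]
where $n_0$ will be large. Note that $s\le0$ on the axes. We write $X\preceq X'$ for $X\le Cn^CX'$, with constants independent of $n$ and $n_0$.

Choose cutoffs $\chi_n$ and $\chi_{n,i,a}$, for $(i,a)\in\cW$, and a probability density $\varphi_n$, all in $C_c^\infty(Y_n)$. We obtain them by affine rescaling of fixed functions, so each of their derivatives is $\preceq1$. We require each cutoff to equal $1$ near the supports of all later functions in the list $\chi_n$, $(\chi_{n,i,a})_{(i,a)\in\cW}$, $\varphi_n$.

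Let $j_0$ be a positive zero of the Bessel function $J_0$, so that $e^{\ii j_0\sin u}$ has mean zero. Define the \emph{waves}
\[
W_{n,i,a}(u)=j_0\lambda^{-a}\sin\big(\lambda^{f_i(a)}u\big).
\]
In an active direction, put $\xi^i=0$. In a passive direction, let $\xi^i$ be a path of a real fractional Brownian motion with Hurst parameter slightly above $\beta_i$. By \eqref{eq:CG}, we can choose it $\beta_i$-H\"older and such that
\begin{equation}\label{eq:passive}
\Big|\int_Ie^{\ii\lambda^m\xi^i_u}\dd u\Big|\lesssim\lambda^{-(1-\gamma_i)f_i(m)^+}|I|^{\gamma_i},\qquad0<m\le1 .
\end{equation}
If $\beta=\one$, both directions are active, so the data vanish. Set
\[
\xi_t=\xi^1_{t_1}+\xi^2_{t_2},\qquad\bar\theta_t=\xi_t+\sum_{n\ge n_0}\sum_{(i,a)\in\cW}\chi_{n,i,a}(r)\,W_{n,i,a}(t_i).
\]
We identify scalars with multiples of the first basis vector of $\RR^d$. Each summand has $C^\gamma$ norm $\preceq\lambda^{\gamma_if_i(a)-a}$. By \eqref{eq:I2}, $\bar\theta$ is therefore bounded in $C^\gamma$, uniformly in $n_0$. The mixed derivative $\partial_{t_1}\partial_{t_2}$ of a summand is
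\begin{equation}\label{eq:g}
g_{n,i,a}=(\partial_s\chi_{n,i,a})\,W'_{n,i,a}(t_i)+(\partial_s^2\chi_{n,i,a})\,W_{n,i,a}(t_i),\qquad|g_{n,i,a}|\preceq\lambda^{f_i(a)-a}\le\lambda .
\end{equation}

The branching profile $\bar v=\bar v(s)$ is the smooth convex function that vanishes for $s\le0$ and satisfies
\[
\bar v''=\sum_{n\ge n_0}\lambda_n^{-4}\varphi_n(r).
\]
For $s>0$, call $n=\max(n_0,\lfloor1/r\rfloor)$ the \emph{stage} of $t$. At stage $n$ we have $\lambda^{-4}\preceq\bar v\preceq\lambda^{-4}$; the lower bound comes from the term $n+1$. Put
\[
V_n=\lambda_n^{-4}\varphi_n(r)/\bar v(s),\qquad V=\sum_{n\ge n_0}V_n .
\]
Then $\bar v''=V\bar v$, $V\ge0$ and $\|V_n\|_\gamma\preceq1$.

\subsubsection*{The drift and the densities}
Let $\mathcal M=\{1\}\cup\{\tau_ia:(i,a)\in\cW\}$ and
\[
b^1(y)=\sum_{n\ge n_0}\chi_n(y)\sum_{m\in\mathcal M}\lambda_n^{-\zeta m}\cos(\lambda_n^my),\qquad y\in\RR .
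\]
By \eqref{eq:modul}, this series converges in $\cC^{\zeta'}$ for all $\zeta'<\zeta$. Its sum is supported in $[0,1]$. The drift $b$ has first component $b^1(y_1)\chi(y_2,\dots,y_d)$, where $\chi\in C_c^\infty$ equals $1$ on $[-3,3]^{d-1}$. Its other components vanish.

Let $\psi$ be a smooth probability density that is positive exactly on $(\frac12,2)$, and put $\psi_r(y)=|r|^{-1}\psi(y/r)$. For $s\ne0$, define
\begin{align*}
\rho_t(y)&=\Big(\psi_r(y_1)+\sum_{n\ge n_0}\pi_{n,t}(y_1)\Big)\prod_{j=2}^d\psi_r(y_j),\\
\pi_{n,t}(y)&=2\,\partial_y\Big[\varphi_n(y)\Big(V_n\lambda^{\zeta-2}\cos(\lambda y)+\sum_{(i,a)\in\cW}g_{n,i,a}\,\lambda^{(\zeta-1)\tau_ia}\sin(\lambda^{\tau_ia}y)\Big)\Big].
\end{align*}
The function $\pi_{n,t}$ has integral zero. It vanishes unless $r,y\in Y_n$, and there $\psi_r(y)\ge c>0$. By \eqref{eq:I1} and $\zeta<1$, it tends to zero uniformly as $n\to\infty$. So for large $n_0$, $\rho_t$ is a product of probability densities, each positive exactly between $r/2$ and $2r$. It is smooth in $(t,y)$ for $s\ne0$.

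For bounded continuous $h$, we write $\osc h=\sup_R|\int_Rh|/|R|^\gamma$. By \eqref{eq:linear},
\begin{equation}\label{eq:mult}
\osc{uh}\lesssim\|u\|_\gamma\osc h .
\end{equation}
For a product $h_1(t_1)h_2(t_2)$, the seminorm is the product of the analogous one-parameter seminorms $\osc{h_i}_i$ with exponents $\gamma_i$. If $|h_i|\lesssim1$ and $|\int_Ih_i|\lesssim\delta$ for all intervals $I$, then $\osc{h_i}_i\lesssim\delta^{1-\gamma_i}$.

\begin{lem}\label{lem:waves}
Fix $n$ and an active direction $i$. Let $\Theta$ be a sum of distinct waves $W_{n,i,a'}$, and let $M=\lambda^m$.
\begin{enumerate}
\item[(a)] Let $(i,a)\in\cW$ with $a\ge m$, and suppose that $a'<a$ for all waves in $\Theta$. Let $P$ be $2\pi$-periodic with mean zero and $|P|\le2$. Then $|\int_IP(\lambda^{f_i(a)}u)e^{\ii M\Theta(u)}\dd u|\lesssim\lambda^{-f_i(a)}$.
\item[(b)] If $W_{n,i,m}$ is one of the waves in $\Theta$, then $|\int_Ie^{\ii M\Theta(u)}\dd u|\lesssim\lambda^{-f_i(m)}$.
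\end{enumerate}
\end{lem}

\begin{proof}
In (a) we may assume $\Theta\neq0$, so that $\zeta<0$ and $\nu_i^*<1$. For $a'<a$,
\[
f_i(a')+a-a'=f_i(a)-(a-a')(1/\nu_i^*-1)\le f_i(a)-c
\]
for some $c>0$. Hence the $j$-th derivative of $e^{\ii M\Theta}$ is $O(\lambda^{j(f_i(a)-c)})$. Integrate by parts $j$ times, using the periodic mean-zero primitives of $P$. The boundary terms are $O(\lambda^{-f_i(a)})$ and the remaining integral is $O(\lambda^{-cj})$. It suffices to take $j\ge f_i(a)/c$.

For (b), let $a\ge m$ be the largest index in $\Theta$. Write $e^{\ii MW_{n,i,a}(u)}=c_a+P(\lambda^{f_i(a)}u)$, with $|c_a|\le1$ and $P$ of mean zero. The part with $P$ is covered by (a). If $a=m$, then $c_a=0$ by the choice of $j_0$. Otherwise we repeat the argument with one wave fewer.
\end{proof}

\begin{lem}\label{lem:relaxedL}
The field $\bar L$ given by $\square_R\bar L=\int_R\rho_t(\cdot+\bar\theta_t)\dd t$ belongs to $C^\gamma_t\cC^\alpha$. More precisely, $\bar L=L^0+\sum_nL^n$ with convergence in this space, where $L^0$ comes from $\psi_r^{\otimes d}$ and $L^n$ from $\pi_{n,t}$.
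\end{lem}

\begin{proof}
We have $\|\psi_r^{\otimes d}\|_{C^J_b}\lesssim|r|^{-J-d}\le|s|^{\gamma_1-1}$, and the integral of $|s|^{\gamma_1-1}$ over $R$ is $O(|R|^\gamma)$. This handles $L^0$.

The function $\square_RL^n$ is a finite sum of real or imaginary parts of $2M^{\zeta-1}\partial_{y_1}[e^{\ii My_1}H]$, where
\[
H(y)=\int_Rg_t\,e^{\ii M\bar\theta_t}\,\Gamma(t,y)\dd t,\qquad\Gamma(t,y)=\chi_n(r)\varphi_n(y_1+\bar\theta_t)\prod_{j\ge2}\psi_r(y_j),
\]
and $(g,M)$ is $(V_n/\lambda,\lambda)$ or $(g_{n,i,a},\lambda^{\tau_ia})$. Each $y$-derivative of $\Gamma$ has $C^\gamma$ norm $\preceq1$ in $t$, uniformly in $y$. By \eqref{eq:modul} and \eqref{eq:mult}, such a term has $\cC^\alpha$ norm $\preceq M^\sigma\osc{ge^{\ii M\bar\theta}}|R|^\gamma$. It remains to show that $M^\sigma\osc{ge^{\ii M\bar\theta}}\preceq\lambda^{-c}$ for some $c>0$.

On the support of $V_n$, all cutoffs of stage $n$ equal $1$. So $\bar\theta=\Theta_1(t_1)+\Theta_2(t_2)$ there, where $\Theta_i$ is either $\xi^i$ or a sum of waves that includes $W_{n,i,1}$. By \eqref{eq:mult}, \eqref{eq:passive} and Lemma \ref{lem:waves}(b),
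\[
\lambda^{\sigma-1}\osc{V_ne^{\ii\lambda\bar\theta}}\preceq\lambda^{\sigma-1-(1-\gamma_1)f_1(1)-(1-\gamma_2)f_2(1)} .
\]
The exponent is negative by \eqref{eq:I4}.

Now let $g=g_{n,i,a}$ and $M=\lambda^m$ with $m=\tau_ia$. Abbreviate $\chi=\chi_{n,i,a}$ and $W=W_{n,i,a}$. On the support of $g$, the earlier cutoffs equal $1$ and the later ones vanish. So there
\[
\bar\theta=\chi W+\Theta_i(t_i)+\Theta_{i'}(t_{i'}).
\]
Here $\Theta_i$ is a sum of waves with $a'<a$. The function $\Theta_{i'}$ is either $\xi^{i'}$ or a sum of waves, which includes $W_{n,i',m}$ if $f_{i'}(m)>0$. By \eqref{eq:I2}, $\|M\chi W\|_\gamma\lesssim1$, and hence $\|e^{\ii M\chi W}\|_\gamma\lesssim1$. By \eqref{eq:mult}, we may discard this factor and the factors $\partial_s\chi$ and $\partial_s^2\chi$ in \eqref{eq:g}. Lemma \ref{lem:waves} and \eqref{eq:passive} give
\[
\osc{W'e^{\ii M\Theta_i}}_i+\osc{We^{\ii M\Theta_i}}_i\lesssim\lambda^{\gamma_if_i(a)-a},\qquad\osc{e^{\ii M\Theta_{i'}}}_{i'}\lesssim\lambda^{-(1-\gamma_{i'})f_{i'}(m)^+} .
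\]
The required bound now follows from \eqref{eq:I3}.
\end{proof}

For $s>0$ and $v\in\RR$, set
\[
G(t,v)=\langle b(\cdot+v),\rho_t\rangle-\sum_{n,i,a}g_{n,i,a}(t),
\]
and set $G=0$ for $s\le0$. The next lemma expresses the instability of $\bar\theta$.

\begin{lem}\label{lem:G}
If $n_0$ is large, then $|G(t,v)-Vv|\le\frac12\bar v(s)$ whenever $s>0$ and $|v|\le2\bar v(s)$.
\end{lem}

\begin{proof}
Let $n$ be the stage of $t$. Only the terms of $b^1(\cdot+v)$ with index $n'\ge n/3-1$ meet the support of $\psi_r$. Repeated integration by parts therefore gives $\langle b^1(\cdot+v),\psi_r\rangle=O(\lambda^{-K})$ for every $K$.

Since $|v|\preceq\lambda^{-4}$, we have $\chi_n(\cdot+v)=1$ on the support of $\varphi_n$, and the other terms of $b^1(\cdot+v)$ vanish there. In $\langle b^1(\cdot+v),\pi_{n,t}\rangle$, move the derivative onto $b^1$ and expand the products of sines and cosines. Every term that still oscillates in $y$ has frequency at least $\lambda^c$ for some $c>0$, and so contributes $O(\lambda^{-K})$. As $\int\varphi_n=1$, what remains is
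\[
G(t,v)=V_n\frac{\sin(\lambda v)}\lambda+\sum_{(i,a)\in\cW}g_{n,i,a}\big(\cos(\lambda^{\tau_ia}v)-1\big)+O(\lambda^{-K}).
\]
By \eqref{eq:g}, $|G(t,v)-Vv|\preceq\lambda^3\bar v^2+\lambda^{-5}\preceq\lambda^{-1}\bar v$.
\end{proof}

We now fix $n_0$ so large that the statements above hold and $2\bar v''+\bar v\le\frac12$ for $s\le 1$.

\subsubsection*{Realization by a continuous field}
Let $\Sigma_l$, $l\ge1$, enumerate the strips $\{2^{-j-1}\le\pm s\le2^{-j}\}$, $j\ge0$.

\begin{lem}\label{lem:realize}
Given numbers $\epsilon_l>0$, there is a continuous field $X:[0,1]^2\to[-2,2]^d$, with $X_t\in\operatorname{supp}\rho_t$ for $s\ne0$, such that $w=X-\bar\theta$ has the following property. For all $l$ and $R$, the measure
\[
\square_RE^l=\int_{R\cap\Sigma_l}\big(\delta_{w_t}-\rho_t(\cdot+\bar\theta_t)\big)\dd t
\]
has a density with $\|\square_RE^l\|_{C^J_b}\le\epsilon_l|R|^\gamma$.
\end{lem}

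\begin{proof}
By \eqref{eq:CG} with a small Hurst parameter, there is a continuous path $Z:[-1,1]\to\RR^d$ with $|\int_Ie^{\ii\eta\cdot Z_u}\dd u|\lesssim|\eta|^{-J-d-2}|I|^{\gamma_1}$. On $\Sigma_l$, put $U_s=\Lambda_lZ_s+c_l$. Here $\Lambda_l$ is large, and the constants $c_l$ make $U$ continuous for $s\ne0$.

Let $F^j_t$ be the distribution function of the $j$-th factor of $\rho_t$. It maps the support of that factor homeomorphically onto $[0,1]$. Define
\[
X^j_t=(F^j_t)^{-1}\big(\operatorname{dist}(U^j_s,2\mathbb Z)\big)\quad(s\ne0),\qquad X_t=0\quad(s=0).
\]
This field is continuous for $s\ne0$, and also at $s=0$ because $|X^j_t|\le2|r|$.

For a continuous test function $h$, the value $h(X_t)$ is a continuous $2$-periodic function of $U_s$. Substituting $u_j=F^j_t(y_j)$ shows that its Fourier coefficients are $\langle h,\rho_t^{\mathbf m}\rangle$, where
\[
\rho^{\mathbf m}_t(y)=\rho_t(y)\prod_{j=1}^d\cos\big(\pi\mathbf m_jF^j_t(y_j)\big),\qquad\mathbf m\in\mathbb Z^d .
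\]
By Fej\'er's theorem,
\[
\square_RE^l=\sum_{\mathbf m\ne0}\int_{R\cap\Sigma_l}e^{\ii\pi\mathbf m\cdot U_s}\rho_t^{\mathbf m}(\cdot+\bar\theta_t)\dd t,
\]
provided that this series converges absolutely. On $\Sigma_l$, the map $t_1\mapsto\rho^{\mathbf m}_t(\cdot+\bar\theta_t)\in C^J_b$ has $\gamma_1$-H\"older norm at most $C_l|\mathbf m|^{J+1}$. Apply the one-parameter Young inequality in $t_1$, which is allowed as $2\gamma_1>1$, and integrate in $t_2$. The term with index $\mathbf m$ then has $C^J_b$ norm at most
\[
C_l|\mathbf m|^{J+1}(\Lambda_l|\mathbf m|)^{-J-d-2}|R|^\gamma .
\]
Sum over $\mathbf m$ and choose $\Lambda_l$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Take $w$ from Lemma \ref{lem:realize}, with a summable sequence $(\epsilon_l)$ chosen below. Then
\[
L^w=L^0+\sum_nL^n+\sum_lE^l\qquad\text{in }C^\gamma_t\cC^\alpha .
\]
Fix $\zeta'<\zeta$ with $\alpha+\zeta'>\kappa$. Then $b*L^{-w}\in C^\gamma_t\cC^{\alpha+\zeta'}$, and by Proposition \ref{prop:int} we may integrate this decomposition term by term.

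Let $\bar u=\frac12s^2\bar v$. For $c\in[-1,1]$, consider the set of real functions
\[
\cK_c=\big\{v:\ |v_t-c\bar v(s)|\le\bar u(s)\text{ for all }t,\ [v]_\gamma\le1\big\}.
\]
It contains $c\bar v$, and it is convex and compact for the uniform norm. Its elements vanish for $s\le0$ and satisfy $|v|\le2\bar v$. Define the continuous map
\[
\mathcal T(v)=\xi-\bar\theta+\int_0^\cdot(b*L^{-w})(\dd t,\bar\theta_t+v_t),\qquad v\in\cK_c .
\]
The fields $L^0$ and $L^n$ give Lebesgue integrals. Their integrands vanish for $s<0$, where $v=0$ and $\rho_t$ is supported in $\{y_1<0\}$. Also $\bar\theta-\xi=\sum_{n,i,a}\int_0^\cdot g_{n,i,a}$. Therefore
\[
\mathcal T(v)=\int_0^\cdot G(t,v_t)\dd t+\sum_l\mathcal E^l(v),
\]
where $\mathcal E^l(v)$ is the contribution of $E^l$.

By Proposition \ref{prop:int}, $\|\mathcal E^l(v)\|_\gamma\le C\epsilon_l$, with $C$ independent of $l$, $v$ and the sequence $(\epsilon_l)$. If $\Sigma_l\subset\{s<0\}$, then $\mathcal E^l(v)=0$. Indeed, for a small rectangle $Q$ meeting $\Sigma_l$ we have $v_{Q^-}=0$, and the support of $\square_QE^l$, translated by $\bar\theta_{Q^-}$, lies in $\{y_1<0\}$. If $\Sigma_l\subset\{s>0\}$, then $\mathcal E^l(v)$ vanishes below $\Sigma_l$.

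A smooth function $h(s)$ that vanishes for $s\le0$ is the integral of $h''$ over $[0,t]$. Let $\bar e$ be the function of this kind with $\bar e''=\bar v$. It is positive and increasing for $s>0$. Choose the $\epsilon_l$ so that $C\sum_l\epsilon_l\le\frac12$, and so that $C\epsilon_l\le2^{-l-1}\min_{\Sigma_l}\bar e$ for the strips in $\{s>0\}$. Then $\sum_l|\mathcal E^l(v)|\le\frac12\bar e$.

We have $\bar u''=\bar v+2s\bar v'+V\bar u\ge\bar v+V\bar u$. So Lemma \ref{lem:G} gives, for $v\in\cK_c$,
\[
|G(t,v_t)-c\bar v''|\le V\bar u+\tfrac12\bar v\le\bar u''-\tfrac12\bar v .
\]
Integrating over $[0,t]$, we obtain
\[
|\mathcal T(v)-c\bar v|\le\bar u-\tfrac12\bar e+\tfrac12\bar e=\bar u .
\]
Furthermore $|G(t,v_t)|\le2\bar v''+\bar v\le\frac12$, so $[\mathcal T(v)]_\gamma\le1$. Thus $\mathcal T$ maps $\cK_c$ into itself. By Schauder's theorem it has a fixed point $v^c$, and $\bar\theta+v^c\in C^\gamma$ solves \eqref{eq:theta}. Since $v^c/\bar v\to c$ as $s\downarrow0$, these solutions are pairwise distinct.
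\end{proof}

\section{Wave equation with noisy boundary}\label{sec:wave}

Let $B^1,B^2$ be real fractional Brownian motions with Hurst parameters $H_1,H_2\in(0,1)$. They need not be independent. Write $t_1=(y+x)/\sqrt2$ and $t_2=(y-x)/\sqrt2$. On the square $t\in[0,T]^2$, consider
\begin{equation}\label{eq:wave}
(\partial_x^2-\partial_y^2)u=h(u),\qquad u|_{t_2=0}=B^1_{t_1},\qquad u|_{t_1=0}=B^2_{t_2}.
\end{equation}
Since $\partial_x^2-\partial_y^2=-2\partial_{t_1}\partial_{t_2}$, this is \eqref{eq:main} with $b=-h/2$, $\xi=0$ and $w_t=B^1_{t_1}+B^2_{t_2}$. As in \cite{BHR}, we say that $u$ solves \eqref{eq:wave} if it is the uniform limit of the solutions with non-linearity $h*\varrho^\varepsilon$, for every mollifier $\varrho^\varepsilon$.

\begin{thm}\label{thm:wave}
Almost surely, the following holds for all $p\in[1,2]$, all $\zeta$ satisfying \eqref{eq:wavecond} and all $h\in B^\zeta_{p,\infty}(\RR)$. Problem \eqref{eq:wave} has a unique solution $u=w+\theta$, where $\theta$ solves \eqref{eq:theta}.
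\end{thm}

\begin{proof}
The Fourier transform of $\square_RL^{-w}$ is a product of two integrals of the form \eqref{eq:CG}. Work on the event of full probability on which \eqref{eq:CG} holds for both paths and all rational $\varrho<\frac1{2H_i}$. By the Hausdorff--Young inequality, for each $\alpha<\alpha_0$ there is $\gamma\in(\frac12,1)^2$ such that $L^{-w}\in C^\gamma_tB^\alpha_{q,\infty}$.

For $\beta=\one$ we have $\sigma^*\le1+2k(\frac12,\zeta^-)$. By Theorem \ref{thm:B} and Corollary \ref{cor:stab}, it is therefore enough that
\[
\alpha_0+\zeta>1+2k(\tfrac12,\zeta^-).
\]
For $\zeta\ge0$ this reads $\zeta>2-\alpha_0$. For $\zeta<0$, put $a=1-\zeta$. Then \eqref{eq:k} becomes $2k^2+ak-a=0$, and the condition is $2\alpha_0>a+\sqrt{a^2+8a}$. This is equivalent to $a<\alpha_0^2/(\alpha_0+2)$, that is, to $\zeta>3-\alpha_0-4/(\alpha_0+2)$. In both cases the condition follows from \eqref{eq:wavecond}.
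\end{proof}

\section{Open problems and concluding remarks}\label{sec:open}

Theorem \ref{thm:B} gives the exact condition for every $\zeta<1$, so it covers all distributional drifts and all H\"older drifts of exponent below one. Necessity requires some restriction on $\zeta$: for $\zeta>1+d/p$ the drift is Lipschitz, and no assumption on $w$ is needed. For $1\le\zeta\le1+d/p$, condition \eqref{eq:newB} is sufficient, but we have not determined the exact condition.

Our thresholds are optimal for the class of all fields with a given local time regularity. A particular random field may regularize more, especially if the exceptional set is allowed to depend on $b$, as happens with one parameter \cite{CG,GG}. In particular, we do not claim that \eqref{eq:wavecond} is optimal for fractional Brownian data.

\end{document}
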